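\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ga}{\gamma}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{The Hodge conjecture for powers of very general toric curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

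\begin{abstract}
We prove the Hodge conjecture for all powers of the very general curve cut out of a two-dimensional torus by a linear combination of prescribed monomials. The set of monomials is arbitrary. The cohomology of such a curve is a sum of hypergeometric motives. We study their monodromy and show that all Hodge classes come from divisors, determinants and abelian varieties with complex multiplication, for which the conjecture was recently proved. As an application, we obtain the Hodge conjecture for very general hypersurfaces of any dimension defined by sums of ternary forms with prescribed monomials.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Throughout, varieties are complex, cohomology has complex coefficients unless others are indicated, and the Hodge conjecture is meant with rational coefficients. We write $\T$ for the torus with coordinates $x,y$. A \emph{change of coordinates} is an affine automorphism of its character lattice $\Z^2$.

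By a \emph{support}, we mean a finite set $A\subset\Z^2$ which does not lie on a line. Let $\Delta$ be its convex hull, and let $\Ps^A$ be the projective space of Laurent polynomials
\[
f_u=\sum_{(i,j)\in A}u_{ij}\,x^iy^j .
\]
Let $U\subset\Ps^A$ be the open set on which no coefficient vanishes and $f_u$ is \emph{$\Delta$-regular}, that is, its restriction to each face of $\Delta$ has smooth zero locus in $\T$. For $u\in U$, the \emph{toric curve} $C_u$ is the smooth compactification of $Z_u=\{f_u=0\}\subset\T$.

The finite group $\Gamma\subset\T$ on which all the monomials of $A$ agree acts on $C_u$. This gives a decomposition of local systems on $U$,
\begin{equation}\label{eq:pieces}
H^1(C_u)=\bigoplus_{\chi\in\widehat\Gamma}V_\chi .
\end{equation}
We call $A$ \emph{primitive} if $\Gamma$ is trivial. After dividing by $\Gamma$, each summand takes the form
\begin{equation}\label{eq:V}
V=H^1(C_u,j_*\LL),\qquad j\colon Z_u\hookrightarrow C_u,
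\end{equation}
where $A$ is primitive and $\LL$ is the local system on $\T$ spanned by a function $x^\kappa y^\theta$ with $\kappa,\theta\in\Q$.

\subsection{Motivation}
If $|A|=3$, then $C_u$ is a quotient of a Fermat curve, and the $V_\chi$ are the motives of Jacobi sums. If $|A|=4$, they are hypergeometric motives \cite{RRV}, whose Frobenius traces are given by finite hypergeometric sums. This was shown by Beukers, Cohen and Mellit \cite{BCM} for primitive supports, and by Abdelraouf \cite{Abd} in general. Larger supports lead to hypergeometric functions of several variables.

A basic question about these motives is whether the relations between them which Hodge theory predicts are induced by algebraic cycles. This is the Hodge conjecture for the powers of $C_u$. For $|A|=3$, it follows from a recent theorem, for which see also the report \cite{Milne}.

\begin{theo}[{\cite{OAI}}]\label{theo:CM}
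The Hodge conjecture holds for abelian varieties with complex multiplication (CM).
\end{theo}

For $|A|\ge4$, the Jacobian of $C_u$ usually moves and is not of CM type, so Theorem~\ref{theo:CM} does not apply to it.

\subsection{Our results}
Our main result answers the question for the very general curve of every support.

\begin{theo}\label{theo:main}
Let $A$ be any support, and let $u\in U$ be very general. Then, the Hodge conjecture holds for $C_u^n\times B$, for every $n\ge1$ and every CM abelian variety $B$. In particular, it holds for all powers of the Jacobian of $C_u$.

The same is true for products of powers of several toric curves whose coefficients are jointly very general.
\end{theo}

We do not require $A$ to contain all the lattice points of $\Delta$, nor to generate $\Z^2$. The Hodge rings in the theorem are in general not generated by divisors (Remark~\ref{rem:exotic}). The result also has an arithmetic form.

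\begin{corol}\label{cor:tate}
Let $k\subset\C$ be a number field and $\ell$ a prime. For all $u\in U(k)$ outside a thin set, the Hodge conjecture and the $\ell$-adic Tate conjecture hold for all powers of $C_u$.
\end{corol}

A construction of Deligne and Schoen identifies the determinant of $V_\chi$ with a CM motive. The difficulty is that $V_\chi$ could split over a finite cover of $U$, and the construction says nothing about the determinants of the summands. Our second result controls such splittings. We call the pair $(A,\LL)$ \emph{exceptional} if, in suitable coordinates, either
\begin{alignat}{2}
f_u&=g(x)+u_1y+u_2x^cy^{-1}&\quad&\text{and }\theta\equiv\tfrac12 \pmod\Z,\ \text{or}\label{eq:X1}\\
f_u&=g(x)+u_1y+u_2x^cy^{2}&\quad&\text{and }\theta\equiv0 \pmod\Z.\label{eq:X2}
\end{alignat}

\begin{theo}\label{theo:monodromy}
Suppose that $A$ is primitive, that $(A,\LL)$ is not exceptional, and that the local system \eqref{eq:V} has infinite monodromy. Then, the identity component of the Zariski closure of its monodromy group is $\SL(V)$ or $\Sp(V)$.
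\end{theo}

No non-resonance condition is imposed on $\LL$. The exceptional pairs are handled by an explicit change of variables.

\subsection{Application: sums of ternary forms}
Our methods also give results in arbitrary dimension.

\begin{theo}\label{theo:sums}
Let $g_1,\dots,g_r$ be nonsingular forms of degree $N\ge3$ in disjoint sets of at most three variables each. Suppose that they are very general among forms with the same monomials. Then, the Hodge conjecture holds for the hypersurface
\[
X\colon\ g_1+\dots+g_r=0 .
\]
If each $g_i$ has at most two variables, then it holds for all powers of $X$.
\end{theo}

The closest earlier work is as follows. Schoen \cite{Schoen} constructed cycles for Weil classes on powers of cyclic covers of curves, and Patel and Zhang \cite{PZ} extended his construction. Shioda and Katsura \cite{SK} related Fermat varieties to products of curves. Ciliberto and van der Geer \cite{CG} studied the endomorphisms of Jacobians of hyperplane sections of smooth surfaces. On the side of monodromy, the case $|A|=4$ is governed by the classification of Beukers and Heckman \cite{BH}. Cyclic covers of the line with general branch points were studied by Deligne and Mostow \cite{DM}, and complete linear systems on smooth toric surfaces by Salter \cite{Salter}.

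We construct no cycles beyond those supplied by these works and by Theorem~\ref{theo:CM}. What we prove is that they suffice, for every support. We have not been able to treat toric hypersurfaces of arbitrary dimension and support. There, we do not know how to find cycles for the determinants, nor for the summands with finite monodromy.

\subsection*{Structure of the paper}
In Section~\ref{sec:CM}, we introduce classes of CM origin and treat determinants. In Section~\ref{sec:local}, we describe the local monodromy of $V$ and divide $V$ into blocks. In Section~\ref{sec:blocks}, we count the blocks and prove Theorem~\ref{theo:monodromy}. In Section~\ref{sec:hodge}, we prove Theorem~\ref{theo:main} and Corollary~\ref{cor:tate}. In Section~\ref{sec:sums}, we prove Theorem~\ref{theo:sums}.

\section{Classes of CM origin}\label{sec:CM}

\begin{defi}
A cohomology class on a smooth projective variety is \emph{of CM origin} if it is a sum of images, under algebraic correspondences, of classes on CM abelian varieties. A point counts as such a variety.
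\end{defi}

These classes form a subspace defined over $\Q$. They are preserved by exterior products and by correspondences with complex coefficients.

\begin{lem}\label{lem:origin}
A Hodge class of CM origin is algebraic.
\end{lem}
\begin{proof}
The class lies in the image of a morphism of Hodge structures with source $\bigoplus_k H^{i_k}(B_k,\Q)(r_k)$, where the $B_k$ are of CM type and the morphism is induced by correspondences. By semisimplicity, it lifts to a Hodge class, and the lift is algebraic by Theorem~\ref{theo:CM}.
\end{proof}

We recall the construction of \cite[\S1]{SK}. Write $X(g)$ for the hypersurface defined by a form $g$. Let $g$ and $g'$ be nonsingular forms of degree $N$ in disjoint variables, and let $\varepsilon^N=-1$. The rule $((x:z),(x':w))\mapsto(wx:\varepsilon zx')$ defines a surjective morphism to $X(g+g')$ from the blow-up of $X(g+z^N)\times X(g'+w^N)$ along $X(g)\times X(g')$. Thus, correspondences give a surjection
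\begin{equation}\label{eq:SK}
H^*\big(X(g+z^N)\times X(g'+w^N)\big)\oplus H^*\big(X(g)\times X(g')\big)\longrightarrow H^*\big(X(g+g')\big).
\end{equation}
Fermat curves have CM Jacobians. By induction, the cohomology of every Fermat hypersurface is of CM origin.

The next result is essentially due to Deligne \cite[Appendix]{BE} and Schoen \cite{Schoen}. We prove it in the form we need.

\begin{prop}\label{prop:det}
Let a finite abelian group $\Gamma$ act on a smooth connected projective curve $C$, and let $\chi\neq1$ be a character. Put $V=H^1(C)_\chi$ and $n=\dim V$. Then, $\bigwedge^nV\subset H^n(C^n)$ is of CM origin.
\end{prop}
\begin{proof}
We may assume that $n\ge1$, that $\Gamma$ is cyclic of order $m$, and that both $\chi$ and the action are faithful. Let $D=C/\Gamma$ have genus $g$, let $S\subset D$ be the branch locus, and let $s=|S|$. Then, $s\ne1$ and $n=2g-2+s$.

Let $\Gamma_0$ be the kernel of the product map $\Gamma^n\to\Gamma$, and let $Y=C^n/(\Gamma_0\rtimes\mathfrak S_n)$. This is a $\Gamma$-cover of the symmetric power $D^{(n)}$, and $H^*(Y)_\chi=\bigwedge^nV$. The $\chi$-part of the direct image of $\C_Y$ is the extension by zero of a rank one local system $\mathcal M$ on $D^\circ=(D\setminus S)^{(n)}$. Let $P=|K_D+S|\subset D^{(n)}$. We claim that
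\begin{equation}\label{eq:vanishing}
H^n_c(D^\circ\setminus P,\mathcal M)=0.
\end{equation}
Consider the Abel--Jacobi map over a line bundle $\xi\ne K_D+S$ of degree $n$.

Suppose first that $s>0$. Since $H^1(D,\xi-S)=0$, the fibre in $D^\circ$ is a projective space with $s$ independent hyperplanes removed. The local system $\mathcal M$ has non-trivial monodromy around each of them, so the fibre has no cohomology with compact support.

If $s=0$, we have a projective bundle over $\Pic^n(D)\setminus\{K_D\}$, and $\mathcal M$ comes from a non-trivial rank one local system on $\Pic^n(D)$. The latter has no cohomology, so on the complement of a point its compactly supported cohomology lies in degree one. Hence, $H^*_c(D^\circ\setminus P,\mathcal M)$ lies in odd degrees, whereas $n$ is even. This proves \eqref{eq:vanishing}.

Let $Y_P\subset Y$ be the preimage of $P$. If $s=0$, the cover splits over $P$, and we put $E=P$. If $s>0$, use the residues $r_p$, $p\in S$, and $g$ further linear forms as coordinates on $P$. The only relation is $\sum r_p=0$, and the cover is obtained by taking an $m$-th root of a monomial in the ratios $r_p/r_{p'}$. Taking $m$-th roots of all the coordinates gives a cone over a Fermat hypersurface $F$. Let $E$ be the projective bundle over $F$ which resolves this cone. The map $E\to P$ lifts rationally to $Y$, and the lift is a morphism, because $E$ is normal and $Y\to D^{(n)}$ is finite.

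In both cases, $H^*(E)$ is of CM origin, and we have a surjection $E\times\Gamma\to Y_P$. By \eqref{eq:vanishing}, $\bigwedge^nV$ injects into $H^n(Y_P)$. As $H^n(Y)$ is pure of weight $n$, it also injects into $H^n(E\times\Gamma)$ \cite[8.2.5]{D3}. This map is induced by the cycle $(E\times\Gamma)\times_YC^n$. Transposing and projecting, we find that the line $\bigwedge^n\overline V$ is of CM origin. It remains to replace $\chi$ by $\overline\chi$.
\end{proof}

\section{The local systems}\label{sec:local}
In this section and the next, $A$ is primitive and $V\neq0$ is given by \eqref{eq:V}. It carries the flat Hermitian form $\langle\alpha,\beta\rangle=i\int\alpha\wedge\overline\beta$. A translation by $\T$ identifies fibres of $V$, up to a root of unity. If $|A|=3$, then $U$ is a single orbit, and $V$ has rank one and finite monodromy. We therefore assume that $|A|\ge4$.

\subsection{The discriminant}
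We call $A$ a \emph{pyramid} if all but one of its points lie on a line. The \emph{rows} of $A$, in given coordinates, are its intersections with the lines $j=\text{const}$. Let $K\subset\C^A$ be the space of affine relations between the points of $A$. Equivalently, $u\in K$ if and only if $Z_u$ is singular at $e=(1,1)$. The Hessian of $f_u$ at $e$ is then
\[
q(u)=\sum_{a\in A}u_a\,a\otimes a .
\]

\begin{lem}\label{lem:hessian}
If $A$ is not a pyramid, then a general $u\in K$ has no zero coordinate and satisfies $\det q(u)\ne0$.
\end{lem}
\begin{proof}
A point occurs in no relation only if the other points are collinear. Now, suppose that $\det q=0$ on $K$. A linear space of degenerate binary forms consists of multiples of one square, and $q$ is defined over $\Q$. Thus, in suitable coordinates, $j^2$ and $ij$ restrict to affine functions on $A$. Write $j^2=\alpha i+\beta j+\alpha'$. If $\alpha\ne0$, then $j$ determines $i$, and the condition on $ij$ is a cubic equation for $j$, so $|A|\le3$. If $\alpha=0$, then $A$ has two rows. As $ij$ has different slopes along them, one row is a single point.
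\end{proof}

If $A$ is not a pyramid, let $\nabla\subset\Ps^A$ be the closure of $\T\cdot\Ps(K)$. It is the dual variety of the toric surface defined by $A$, and it is an irreducible hypersurface by Lemma~\ref{lem:hessian}. By biduality \cite[Chapter 1]{GKZ}, it differs from the discriminants of the edges of $\Delta$, and its general point defines a curve with exactly one singular point, a node.

If $A$ is a pyramid, we write $f_u=g(x)+u_1y$, and let $\nabla$ be the discriminant of $g$. Then, $C_u=\Ps^1$, the local system $\LL$ restricts to $x^\kappa g^\theta$, and $\theta\notin\Z$ since $V\ne0$.

We will use the following standard facts about rank one local systems on $\Ps^1$ \cite{DM}. An arc joining two points with non-trivial local monodromy defines a class in $V$. Two arcs which meet only in one common end are not orthogonal. If both ends of an arc $\delta$ have monodromy $\zeta\neq1$, then the half twist along $\delta$ has the form \eqref{eq:PL} below, with determinant $-\zeta$ for a fixed choice of conventions.

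\begin{prop}\label{prop:irreducible}
The local system $V$ is irreducible. A meridian of $\nabla$ acts by
\begin{equation}\label{eq:PL}
T(\alpha)=\alpha+c\,\langle\alpha,\delta\rangle\,\delta,\qquad c\ne0,\quad\delta\ne0 .
\end{equation}
Moreover, $\det T\ne-1$, and the sign of $\langle\delta,\delta\rangle$, which may be zero, depends only on $\det T$.
\end{prop}
\begin{proof}
Embed $\T$ in the projective space dual to $\Ps^A$, and let $\mathcal K$ be the intermediate extension of $\LL[2]$. The Radon transform is a $t$-exact equivalence modulo constant sheaves \cite[\S5]{Bry}. Hence, the perverse cohomology of the transform of $\mathcal K$ has exactly one non-constant simple constituent $\mathcal Q$. In perverse degree zero, the transform restricts to $V$ on a dense open set. The local system $V$ is semisimple. It has no constant summand, by the theorem of the fixed part \cite[\S4]{D2}, because the total space of a family of toric curves is rational. Thus, $V$ is irreducible, and $\mathcal Q$ is its intermediate extension.

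Suppose that $A$ is not a pyramid. At a general point of $\nabla$, the node contributes a non-zero direct summand to the vanishing cycles of the transform. Constant sheaves have no vanishing cycles, so $\mathcal Q$ has some, which means that $T\ne1$. Now, \eqref{eq:PL} is the Picard--Lefschetz formula, with $\det T=1$ and $\langle\delta,\delta\rangle=0$.

If $A$ is a pyramid, then $T$ is the half twist along an arc $\delta$ between two zeros of $g$. As $V\ne0$, there is a third point with non-trivial monodromy, so $\delta\ne0$. The sign of $\langle\delta,\delta\rangle$ is computed in a disc around the arc. It therefore depends only on $\zeta=-\det T$, and it is zero if $\det T=1$.
\end{proof}

\subsection{Roots and blocks}
We call the vectors $\delta$ in \eqref{eq:PL}, taken up to scalars, the \emph{roots} of $V$. A set of vectors is \emph{connected} if the graph which joins its non-orthogonal pairs is connected.

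Let $G$ be the identity component of the Zariski closure of the monodromy group. It is semisimple \cite[4.2.9]{D2}. Suppose that $G\ne1$. The \emph{blocks} of $V$ are its isotypic components under $G$. Monodromy permutes them transitively, so each has dimension at least two. In particular, a pseudo-reflection in the monodromy group preserves every block. By \eqref{eq:PL}, each root lies in a block, and a connected set of roots lies in a single block.

\begin{prop}\label{prop:blocks}
The image of $G$ on a block $W$ is $\SL(W)$ or $\Sp(W)$.
\end{prop}
\begin{proof}
Choose a meridian $T$ which acts non-trivially on $W$. Write $W=W_1\otimes W_2$, where $G$ acts irreducibly on $W_1$ and trivially on $W_2$. Since $T$ normalises $G$, we have $T=T_1\otimes T_2$ on $W$. If $\dim W_2\ge2$, then $w\otimes W_2$ meets the fixed hyperplane of $T$ for every non-zero $w\in W_1$, so $T_1$ is a scalar. The rank of $T-1$ is then divisible by $\dim W_1\ge2$, a contradiction. Hence, $W$ is irreducible.

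An irreducible semisimple Lie algebra which is normalised by a pseudo-reflection of determinant different from $-1$ is $\mathfrak{sl}$ or $\mathfrak{sp}$ \cite[Theorem 1.4]{Katz}. This proves the proposition.
\end{proof}

\section{Counting the blocks}\label{sec:blocks}
By Proposition~\ref{prop:blocks}, Theorem~\ref{theo:monodromy} states that there is only one block.

\subsection{Four monomials}
Let $A=\{a_1,\dots,a_4\}$, and let $\ga\in\Z^4$ be the primitive generator of $K$. It has one zero entry if $A$ is a pyramid, and none otherwise. As in \cite{Abd}, the curve $Z_u$ is given in homogeneous coordinates by
\[
w_1+\dots+w_4=0,\qquad \prod_k w_k^{\ga_k}=t,\qquad w_1\cdots w_4\neq0,
\]
and $\LL$ is the restriction of $\prod w_k^{b_k}$ for some $b_k\in\Q$ with sum zero. The monodromy on the $t$-line is generated by a meridian $T$ of $\nabla$ and a loop $T_0$ around $0$.

We apply A'Campo's formula \cite{AC}, with coefficients in $\LL$, to the function $t$ at $0$ and at $\infty$. The open part of each line $w_k=0$ has Euler characteristic $-1$, and those of the exceptional curves have Euler characteristic $0$. With $\xi_k=e^{\pm2\pi ib_k}$, where the sign does not depend on $k$, we get
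\begin{equation}\label{eq:Q}
Q(z)\coloneqq\frac{\det(z-T_0T)}{\det(z-T_0)}=\frac{\prod_{\ga_k<0}\big(z^{-\ga_k}-\xi_k^{-1}\big)}{\prod_{\ga_k>0}\big(z^{\ga_k}-\xi_k\big)} .
\end{equation}
This is the rational function of a gamma triple, in the sense of \cite{Abd}. Constituents on which $T$ is trivial do not affect $Q$, so the formula holds both on $V$ and on $H_1(Z_u,\LL)$.

\begin{lem}\label{lem:circuit}
Let $|A|=4$. Let $E=V$ or, if $A$ is a pyramid and $\theta\equiv\frac12$, let $E=H_1(Z_u,\LL)$. In the latter case, we allow $V=0$. If the monodromy orbit of the vanishing cycle $\delta\in E$ is not connected, then, after renumbering,
\[
\ga_1=\ga_2\quad\text{and}\quad b_1-b_2\equiv\tfrac12\pmod\Z .
\]
\end{lem}
\begin{proof}
In the second case, $\delta$ is the loop around two colliding zeros of $g$, and \eqref{eq:PL} holds in $E$. In both cases, expanding the determinant gives
\begin{equation}\label{eq:series}
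Q(z)=1-c\sum_{k\ge1}\langle T_0^k\delta,\delta\rangle z^{-k}.
\end{equation}
The element $T$ preserves each component of the orbit, so $T_0$ permutes the components transitively. Hence, the integers $k$ for which $T_0^k\delta$ lies in the component of $\delta$ form a proper subgroup of $\Z$. It follows that $Q\in\C(z^p)$ for some prime $p$.

Let $n$ be the smallest $|\ga_k|$ which is not divisible by $p$. The zeros and the poles of $Q$ have the same $n$-th power sum. By \eqref{eq:Q}, this means that
\[
\sum_{\ga_k=n}\xi_k-\sum_{\ga_k=-n}\xi_k^{-1}=0 .
\]
This is a vanishing sum of at most four complex numbers of modulus one. Either two terms are opposite, or there are three terms and they form an equilateral triangle. If two opposite terms have the same $\ga_k$, we are done.

Otherwise, $\ga$ is of the form $(n,-n,m,-m)$ or $\pm(n,n,n,-3n)$. In particular, $A$ is not a pyramid, and $Q=(z^{m'}-\xi)/(z^{m'}-\xi')$ for some $m',\xi,\xi'$. Since $Q(0)=\det T=1$, we get $Q=1$. By \eqref{eq:series}, $T$ is trivial on the span of the $T_0^k\delta$. This span is then a non-zero subrepresentation of $V$, which contradicts Proposition~\ref{prop:irreducible}.
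\end{proof}

\subsection{Lines in the discriminant}
For larger supports, we follow a root along a complete line inside $\nabla$. The use of a neighbourhood of a curve to capture the fundamental group is in the spirit of Nori \cite{Nori}.

Let $P$ be a projective space, and let $P^\circ\subset P$ be a dense Zariski open set which parametrises members of our family. Let $L\subset P$ be a line. Suppose that, for all but finitely many $v\in L$, a marked degeneration at $v$ singles out a root $\delta$ on the fibres near $v$.

\begin{lem}\label{lem:glue}
Suppose that each of the remaining points of $L$ has a neighbourhood $\Omega\subset P$ with the following property:
\begin{itemize}
\item[$(*)$] on $\Omega\cap P^\circ$, there is a local subsystem of $V$ which contains $\delta$ and is spanned by a connected set of roots.
\end{itemize}
Then, the block of $\delta$ is invariant under $\pi_1(P^\circ)$.
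\end{lem}
\begin{proof}
The blocks form a locally constant sheaf of sets on $P^\circ$. Let $\mathcal B$ be its direct image on $P$. By $(*)$, the block of $\delta$ defines a section of $\mathcal B|_L$. As $L$ is compact, the section extends to a neighbourhood of $L$. This neighbourhood contains a general line $L'$, and $\pi_1(L'\cap P^\circ)\to\pi_1(P^\circ)$ is surjective by Zariski's theorem.
\end{proof}

\begin{lem}\label{lem:isolated}
Suppose that $A$ is not a pyramid. Let $P\subset\Ps^A$ be a linear subspace, let $L\subset P\cap\Ps(K)$, and let $\delta$ be the vanishing cycle of the node at $e$. Then, $(*)$ holds at every $v\in L$ for which $e$ is an isolated critical point of $f_v$.
\end{lem}
\begin{proof}
The image of the homology of the Milnor fibre at $e$ is a local subsystem which contains $\delta$. We may assume that $0\in A$. For general $u\in\Ps^A$ near $v$, the curves $f_u=\text{const}$ avoid any given subset of codimension two in $\Ps^A$. Thus, $f_u$ has only non-degenerate critical points in the Milnor ball, with distinct critical values. A distinguished basis of vanishing cycles therefore consists of roots. It spans the homology of the Milnor fibre, and it is connected by the theorem of Gabrielov and Lazzeri \cite[\S3.2]{AGV}.
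\end{proof}

It remains to see when non-isolated singularities cannot be avoided.

\begin{lem}\label{lem:bad}
Suppose that $|A|\ge5$ and that $A$ is not a pyramid. Suppose that $e$ is a non-isolated critical point of $f_u$ for all $u$ in an irreducible hypersurface $\Sigma\subset K$. Then, in suitable coordinates, one of the following holds.
\begin{enumerate}
\item The support $A$ has two rows.
\item The support $A$ consists of the monomials of degree at most two, and $\Sigma$ consists of squares.
\item We have $f_u=g(x)+u_1x^ky^b+u_2x^ly^d$, with $0,b,d$ distinct, and $\Sigma$ is given by $u_1=u_2=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The hypersurface $\Sigma$ is a component of the quadric $\det q=0$. By Bertini's theorem, the members of any linear subspace of $\Sigma$ are all singular along one irreducible curve through $e$.

Suppose first that $\Sigma$ is linear, and let $D$ be such a curve. For $p\in D$, translation by $p$ carries $\Sigma$ to a hyperplane of $K$ contained in the quadric. As $D$ is connected, it carries $\Sigma$ to itself. The members of $\Sigma$ are thus singular along every $p^{-1}D$, which forces $p^{-1}D=D$. Hence, $D$ is a subtorus, say $x=1$, and $\Sigma$ is the space of all $f_u$ which are singular along it. Its codimension in $\C^A$ is
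\[
4=\sum_{\text{rows }R}\min(2,|R|).
\]
Since $|A|\ge5$, this gives (1) or (3).

Now, suppose that $\Sigma$ is an irreducible quadric. Then, $q$ maps $K$ onto the space of symmetric tensors. For each direction $\nu$, the members of $q^{-1}(\C\,\nu\otimes\nu)$ are singular along a curve $D_\nu$, whose tangent at $e$ determines $\nu$. An element of $\ker q$ vanishes on all these curves, so $\ker q=0$ and $|A|=6$.

A very general member of $\Sigma$ has no zero coefficient, and its curve $D_\nu$ is not a subtorus. The Newton polygon of $D_\nu$ thus has at least three edges. On the corresponding edges of $\Delta$, the restriction of $f_u$ has a double zero, and hence at least three terms. Therefore, $\Delta$ is a triangle, and $A$ contains one further point on each side. Suppose that this point divides a side in the ratio $m:n$, with $m$ and $n$ coprime. Restriction to the side maps $K$ isomorphically onto the space of trinomials. It carries the conic $\Ps(\Sigma)$ into their discriminant, which is an irreducible curve of degree $m+n$. Hence, $m=n=1$, which gives (2).
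\end{proof}

\subsection{Proof of Theorem~\ref{theo:monodromy}}
As monodromy is transitive on the blocks, it suffices to find an invariant block.

\smallskip\noindent\textbf{(1) Four monomials.}
Suppose that there are several blocks, so that Lemma~\ref{lem:circuit} applies. If $A$ is a pyramid, then $\ga=\pm(1,1,-2,0)$ and $\dim V\le2$, which is impossible. Otherwise, place $a_3$ and $a_4$ in the row $j=0$. Since $\ga_1=\ga_2$ and $A$ is primitive, $a_1$ and $a_2$ lie in the rows $j=\pm1$. Then, $\theta\equiv\pm(b_1-b_2)\equiv\frac12$, and we are in the exceptional case \eqref{eq:X1}.

From now on, $|A|\ge5$.

\smallskip\noindent\textbf{(2) Pyramids.}
Let $P$ be the projective space of the polynomials $g$. Rescaling $g$ is a translation by $\T$, so the blocks depend only on the point of $P$. Let $L$ be a general line among the $g$ with a multiple zero at $x=1$, and let $\delta$ be the arc between the two zeros near $1$. At a special point of $L$, the zero is triple. Nearby, the three zeros move freely, since the $2$-jet of $g$ at $1$ is arbitrary. Two adjacent arcs between them are non-orthogonal roots, and they span a local subsystem. Thus, Lemma~\ref{lem:glue} applies.

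Note that (1) and (2) cover every pyramid, with any $\LL$.

\smallskip\noindent\textbf{(3) Two rows.}
Let $f_u=g(x)+yh(x)$, where $g$ has at least three terms and $h$ has at least two. Then, $C_u=\Ps^1$, the local system is $x^\kappa(g/h)^\theta$ with $\theta\notin\Z$, and the roots are arcs from a zero of $g$ to a zero of $h$. Up to scalars, the monodromy group is generated by two normal subgroups, obtained by varying $g$ for fixed general $h$, and $h$ for fixed general $g$. A normal subgroup which preserves one block preserves all of them. It therefore suffices to find an invariant block for each subgroup.

Fix a general $h$, and translate so that $h(1)=0$. In the projective space of the $g$, take a general line in the hyperplane $g(1)=0$. Let $\delta$ be the arc from $1$ to the nearby zero of $g$. At a special point, $g$ has a double zero at $1$. The arcs from $1$ to the two nearby zeros then give $(*)$, and Lemma~\ref{lem:glue} applies. If $h$ has at least three terms, the same argument treats the second subgroup.

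Suppose that $h=x^m-t$, up to a monomial factor. If $m=1$, we can normalise $t$ by a translation, and the second subgroup is not needed. Let $m\ge2$. The second subgroup is generated by meridians of $\nabla$ and one loop around $t=0$. Choose a zero $x_0$ of $g$, and place a zero $x_1$ of $h$ radially just outside it. The loop $|t|=\text{const}$ carries the short arc from $x_0$ to $x_1$ to an arc from $x_0$ to $e^{2\pi i/m}x_1$. The two arcs meet only at $x_0$, so they lie in the same block, and the loop preserves it.

\smallskip\noindent\textbf{(4) The general case.}
Suppose that $A$ is not of the preceding types. Let $L$ be a general line in $\Ps(K)$, and let $\delta$ be the vanishing cycle at $e$. If there is no hypersurface $\Sigma$ as in Lemma~\ref{lem:bad}, then Lemmas~\ref{lem:glue} and~\ref{lem:isolated} apply with $P=\Ps^A$. We are left with cases (2) and (3) of Lemma~\ref{lem:bad}.

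\smallskip\noindent\textbf{(5) Conics.}
Here, $Z_u$ is a conic with six points removed. A meridian of the discriminant of an edge acts by a half twist, so it preserves the blocks. The sheaf of blocks therefore extends to a locally constant sheaf on the open set where no coefficient vanishes. This set contains the two points of $L\cap\Ps(\Sigma)$. The section in the proof of Lemma~\ref{lem:glue} thus extends across them, and that proof applies.

\smallskip\noindent\textbf{(6) A row and two further points.}
Let $f_u=g(x)+u_1x^ky^b+u_2x^ly^d$. The space $\Ps(K)$ lies in the hyperplane $bu_1+du_2=0$, and we let $P$ be this hyperplane. If $A$ can be written in this form in two ways, then it consists of five points on two lines through one of them. In that case, we take these lines as coordinate axes, let $P$ be the intersection of the two hyperplanes, and apply what follows to both.

Let $v$ be the point of $L$ at which $u_1=u_2=0$. There, $g$ has a zero of order exactly two at $x=1$. Over a small disc around $x=1$, substitute $y=x^\rho\tilde y$, where $k+b\rho=l+d\rho$, and divide by $x^{k+b\rho}$. By the Morse lemma, for $u\in P$ near $v$, the part of $Z_u$ over the disc is
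\begin{equation}\label{eq:model}
w^2=\varepsilon+\lambda\,(d\tilde y^{\,b}-b\tilde y^{\,d}),\qquad |w|<r .
\end{equation}
Here, $w$ is a coordinate on the disc, $r$ is fixed, $\varepsilon$ and $\lambda$ are independent small parameters, and $\LL$ becomes $\tilde y^{\,\theta}$. The projection to the $w$-line is a covering over $|w|\ge r$. Thus, \eqref{eq:model} is diffeomorphic to the whole curve with that equation.

The ratio $\varepsilon/\lambda$ is arbitrary, so all the vanishing cycles of this family are roots of $V$. They span a local subsystem which contains $\delta$. They are the vanishing cycles of the pyramid over $\{0,b,d\}$ with exponent $\frac12$. By Lemma~\ref{lem:circuit}, they form a connected set, unless $0,b,d$ are consecutive integers in some order and the exponents $b_1,b_2$ of the two outer monomials differ by $\frac12$. Up to inverting $y$, this means that $\{b,d\}=\{1,-1\}$ and $\theta\equiv\frac12$, or that $\{b,d\}=\{1,2\}$ and $\theta\equiv0$. These are the exceptional cases. Hence, $(*)$ holds at $v$. By Lemmas~\ref{lem:glue} and~\ref{lem:isolated}, we get a section $\sigma$ of the sheaf of blocks over $P\cap U$.

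The stabiliser of $P$ in $\T$ is generated by its identity component and the elements $(1,\omega)$ with $\omega^{b-d}=1$. Such an element fixes $v$ and carries vanishing cycles of \eqref{eq:model} to vanishing cycles of \eqref{eq:model}. Therefore, the stabiliser preserves $\sigma$. Since $\T\cdot(P\cap U)=U$, the section $\sigma$ extends to $U$. This completes the proof. \qed

\begin{corol}\label{cor:det}
For every pair $(A,\LL)$ and every block $W$, the line $\bigwedge^{\dim W}W$ is of CM origin.
\end{corol}
\begin{proof}
If the pair is not exceptional, then $W=V$. If $\LL$ is trivial, the line is spanned by a power of the polarisation. Otherwise, we use Proposition~\ref{prop:det}.

In the exceptional cases, we push $\LL$ forward along the double cover $x\colon C_u\to\Ps^1$. In case \eqref{eq:X2}, the direct image is spanned by $x^\kappa$, which contributes nothing to $V$, and by $x^\kappa(u_1^2-4u_2x^cg)^{1/2}$. In case \eqref{eq:X1}, the identity
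\[
\Big(\sqrt{u_1y}\pm\sqrt{u_2x^c/y}\Big)^2=-g\pm2\sqrt{u_1u_2}\,x^{c/2}
\]
shows that it is spanned by the two functions $x^\kappa\big(g\mp2\sqrt{u_1u_2}\,x^{c/2}\big)^{1/2}$. This is a sum of two rank one systems if $c$ is even. If $c$ is odd, it is the direct image of a rank one system on the $\sqrt x$-line.

Thus, over a finite cover of $U$, correspondences between covers of the $x$-line identify $V$ with a direct sum of eigenspaces \eqref{eq:pieces} of curves whose supports are pyramids. Each of these curves has general coefficients. By steps (1) and (2) above, $G$ acts on each eigenspace trivially or irreducibly. As the blocks are irreducible and pairwise non-isomorphic, $W$ is one of these eigenspaces, and Proposition~\ref{prop:det} applies.
\end{proof}

\section{Hodge classes}\label{sec:hodge}
Let $A$ be any support, and let $G$ now denote the connected monodromy group of $H=H^1(C_u)$. We call $u$ \emph{Hodge generic} if all Hodge tensors of $H$ are fixed by $G$. Very general points are Hodge generic, and at such a point the Mumford--Tate group $M$ of $H$ normalises $G$ \cite{Andre}.

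\begin{prop}\label{prop:invariants}
If $u$ is Hodge generic, then $H^*(C_u^n)^G$ is of CM origin for every $n$.
\end{prop}
\begin{proof}
The space $H$ is the sum of $H^G$ and of the blocks of the various $V_\chi$. The conjugate $\overline W$ of a block $W$ is a block, and cup product identifies it with the dual of $W$. The proof has three steps.

\smallskip\noindent\textbf{(1) The space $H^G$ is of CM origin.}
It is the sum of the $V_\chi$ with finite monodromy. By the theorem of the fixed part, it is a rational sub-Hodge structure on which monodromy acts by automorphisms of Hodge structures. Thus, on $H^G$, the group $M$ commutes with monodromy and with $\Gamma$. By irreducibility, it acts by scalars on each of these $V_\chi$. Hence, $H^G$ is the first cohomology of a CM factor of the Jacobian.

\smallskip\noindent\textbf{(2) For blocks $W$ and $W'$, the space $\Hom_G(W,W')\subset H\otimes H$ is of CM origin.}
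Let $\varphi$ be a non-zero element, which is unique up to a scalar. Let $T$ be a meridian of $\nabla$ which acts non-trivially on $W$. Then, $T\varphi T^{-1}=\lambda\varphi$ for some $\lambda\in\C^\times$.

Suppose that $\lambda=1$. Then, $T$ acts on $W$ and on $W'$ by pseudo-reflections with the same determinant. The connected group $M$ normalises $G$ and commutes with $\Gamma$. It therefore preserves $W$, $W'$ and the line $\C\varphi$, so $\varphi$ has a Hodge type $(k,-k)$. If $k\ne0$, then one of the two blocks lies in $H^{1,0}$ and the other in $H^{0,1}$. The form $\langle\ ,\ \rangle$ would be positive definite on one and negative definite on the other. This contradicts the last statement of Proposition~\ref{prop:irreducible}, so $k=0$.

The same argument applies to every conjugate of $\varphi$ under $\operatorname{Aut}(\C)$. These conjugates span a subspace defined over $\Q$, which consists of $(1,1)$-classes on $C_u\times C_u$. By the Lefschetz theorem, $\varphi$ is a combination of divisor classes.

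Suppose that $\lambda\ne1$. Both $T|_W$ and $\lambda T|_W=\varphi^{-1}T\varphi$ fix a hyperplane of $W$. Hence, $\dim W=2$ and $\det T|_W=\lambda^{-1}$. Let $\psi\colon\overline W\to W$ be a generator of $\bigwedge^2W$. Then, $\varphi\psi$ commutes with $T$, so it is a combination of divisor classes. The inverse of $\psi$ lies in $\bigwedge^2\overline W$, which is of CM origin by Corollary~\ref{cor:det}. Thus, so is $\varphi=(\varphi\psi)\psi^{-1}$.

\smallskip\noindent\textbf{(3) Conclusion.}
By Proposition~\ref{prop:blocks}, the Lie algebra of $G$ is a product of algebras $\mathfrak{sl}$ and $\mathfrak{sp}$. Each block is the standard representation of one factor, or its dual. By the first fundamental theorem of invariant theory, $(H^{\otimes m})^G$ is spanned, up to permutations, by tensor products of elements of three kinds:
\begin{itemize}
\item vectors in $H^G$;
\item elements of the spaces $\Hom_G(W,W')$;
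\item determinants in $W_1\otimes\dots\otimes W_d$, where the $W_i$ are isomorphic blocks of dimension $d$.
\end{itemize}
An element of the third kind is obtained from $\bigwedge^dW_1$ by contraction with elements of the second kind, and contractions are algebraic correspondences. The proposition follows from (1), (2), Corollary~\ref{cor:det} and the K\"unneth formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
There are countably many CM abelian varieties. Thus, for very general $u$, every Hodge class on every $C_u^n\times B$ has a finite monodromy orbit. It therefore lies in $H^*(C_u^n)^G\otimes H^*(B)$. By Proposition~\ref{prop:invariants} and Lemma~\ref{lem:origin}, it is algebraic. For several independent families, the connected monodromy group is the product of the individual groups, and the same argument applies. Finally, a power of $C_u$ surjects onto the Jacobian, and the Hodge conjecture descends along surjective morphisms.
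\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tate}]
Outside a thin set, the image of the Galois group on $H^1(C_u,\Q_\ell)$ is the whole image of the arithmetic fundamental group of $U$ \cite[\S10.6]{Serre}. For such $u$, every Tate class on a power of $C_u$ is fixed by $G$. Hodge classes on abelian varieties are Tate classes \cite{D82}. Hence, $u$ is Hodge generic, and the Hodge conjecture follows as above.

By Proposition~\ref{prop:invariants}, a Tate class lies in the image of the cohomology of CM abelian varieties, under correspondences which we may define over a number field. The Galois action on this cohomology is semisimple, so the class lifts to a Tate class. The lift is a combination of Hodge classes \cite{Pohlmann}, and Theorem~\ref{theo:CM} applies.
\end{proof}

\begin{rem}\label{rem:exotic}
Suppose that a block $W$ is of type $\SL_d$ with $d\ge3$. Let $s\in\C^\times$ act by $s$ on the blocks isomorphic to $W$, by $s^{-1}$ on their duals, and trivially elsewhere. This action fixes all divisor classes on $C_u^d\times B$, but it moves $\bigwedge^dW$. Thus, the correspondences of Corollary~\ref{cor:det} give Hodge classes which are not polynomials in divisors.
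\end{rem}

\section{Application: sums of ternary forms}\label{sec:sums}
We need a counterpart for surfaces of step (1) in the proof of Proposition~\ref{prop:invariants}.

\begin{prop}\label{prop:surfaces}
Let $g$ run through the nonsingular ternary forms of degree $N\ge3$ with given monomials. Let $S\subset\Ps^3$ be the surface $z^N=g$, and let $G$ be the connected monodromy group of this family. For very general $g$, the space $H^*(S)^G$ is of CM origin.
\end{prop}
\begin{proof}
We write $S$ in affine coordinates as $z^N=f_u(x,y)$, where $f_u$ has support $A$.

Suppose that $A$ is a pyramid. After an isogeny of $\T$, the equation becomes $z^N=h(x)+y^k$. Putting $y=\eta s^N$ and $z=\zeta s^k$, we see that $S$ is rationally dominated by the product of the toric curve $s^{kN}=h(x)$ and the CM curve $\zeta^N=1+\eta^k$. Up to divisor classes, $H^2(S)$ is a $G$-equivariant quotient of the cohomology of this product. Now, apply Proposition~\ref{prop:invariants}.

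Suppose that $A$ is not a pyramid. By the Lefschetz theorem, it suffices to show that
\[
E=H^{2,0}(S)\cap H^2(S)^G
\]
is zero. By the theorem of the fixed part, $E$ is a local subsystem. It has no constant summand, because the total space of the family is rational. At a general point of $\nabla$, the surface acquires only rational double points, of type $A_{N-1}$. Their vanishing cycles have type $(1,1)$ in the limit, so a meridian of $\nabla$ acts trivially on $E$.

Let $S^\circ$ be the part of $S$ in the three-dimensional torus, and let $\Gamma^+$ be the finite subgroup of that torus on which all the monomials of $z^N-f_u$ agree. It contains the group $\mu_N$ acting on $z$. The space $E$ embeds in the lowest weight part $W_2H^2(S^\circ)$. If a character $\chi$ of $\Gamma^+$ is trivial on $\mu_N$, then the $\chi$-part of this space lies in $W_2H^2(\T\setminus Z_u)=0$.

Otherwise, the $\chi$-part is a quotient of the generic stalk of a Radon transform, as in the proof of Proposition~\ref{prop:irreducible}. The double points form one $\Gamma^+$-orbit with stabiliser $\mu_N$, so their vanishing cohomology contains $\chi$. By that proof, a non-constant constituent of the $\chi$-part has non-trivial monodromy around $\nabla$. Therefore, $E=0$.
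\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:sums}]
We apply \eqref{eq:SK} repeatedly, splitting off one $g_i$ at a time. This shows that $H^*(X)$ is spanned by images, under correspondences, of the cohomology of products
\[
Y_1\times\dots\times Y_r\times F,
\]
where $F$ is a Fermat hypersurface and $Y_i$ is $X(g_i)$ or $X(g_i+z^N)$. By semisimplicity, it suffices to prove the Hodge conjecture for these products.

The forms $g_i$ vary independently, so every Hodge class lies in $\bigotimes_iH^*(Y_i)^{G_i}\otimes H^*(F)$, where $G_i$ is the connected monodromy group of $Y_i$. Each $Y_i$ is a finite set, a toric curve, or a surface as in Proposition~\ref{prop:surfaces}. By Propositions~\ref{prop:invariants} and~\ref{prop:surfaces}, the class is of CM origin, and hence algebraic.

If each $g_i$ has at most two variables, then no surfaces occur. The cohomology of every power of $X$ then comes from products of powers of toric curves and Fermat hypersurfaces, and Theorem~\ref{theo:main} applies.
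\end{proof}

\end{document}
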